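\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title[A short proof of the finitude of physical measures]
{A short proof of the finitude of physical measures for random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A30, 37C40, 37H05; Secondary 60J05}
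\keywords{Physical measures; random maps; stationary measures; Markov operators}

\begin{document}

\begin{abstract}
Barrientos, Nakamura, Nakano and Toyokawa proved that a random map on a compact
space, whose transition density depends continuously in $L^1$ on the starting
point, has finitely many absolutely continuous ergodic stationary measures
describing almost every orbit. We give a short proof that uses only Birkhoff's
theorem and martingale convergence, and that applies to every starting point.
The same argument gives their characterization of this property by mean
constrictivity, and an analogous one gives their theorem on general Markov
operators. An example on the circle shows that continuity of the maps cannot
replace continuity of the density.
\end{abstract}

\maketitle

\section{Introduction}

Palis~\cite{Palis} conjectured that, for a dense set of smooth systems, the
statistics of almost all orbits are governed by finitely many physical measures.
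For systems perturbed by sufficiently nondegenerate noise, results of this kind
are due to Brin and Kifer~\cite{BK} and to Ara\'ujo~\cite{Araujo}. Barrientos,
Nakamura, Nakano and Toyokawa~\cite{BNNT} isolated the conclusion as a property,
called {\tt(FPM)}. They proved it under a continuity assumption on the transition
density, and characterized it in terms of the annealed Perron--Frobenius operator.
Their results were extended to Markovian noise in~\cite{BMNNT}.

The proof in~\cite{BNNT} has three stages. The operator is first shown to be
eventually compact, by the theory of uniformly integrable operators. Its averages
are then decomposed, using a criterion for the existence of invariant densities,
an analysis of maximal supports and the mean ergodic theorem. Finally, this
decomposition is transferred to random orbits.

Here we work with the orbits from the start. We take a largest family of mutually
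singular stationary measures. The set of orbits which this family fails to
describe is invariant, and if it had positive measure it would provide one more
member of the family. No decomposition of the operator or of the phase space is
needed.

\subsection{The property {\tt(FPM)}}\label{ss:fpm}
Let $X$ be a Polish space with a Borel probability $m$, let $(T,\mathscr A,p)$ be
a probability space, and put $(\Omega,\PP)=(T^{\mathbb N},p^{\mathbb N})$. A
\emph{random map} is a measurable map $f:T\times X\to X$. We write
$f_t=f(t,\cdot)$, $f^0_\omega=\mathrm{id}$,
$f^n_\omega=f_{\omega_n}\circ\dots\circ f_{\omega_1}$, and
\[
P^n(x,A)=\PP(\{\omega: f^n_\omega(x)\in A\}),\qquad
\nu P^n=\int P^n(x,\cdot)\,d\nu(x),\qquad
A_n\nu=\frac1n\sum_{j=0}^{n-1}\nu P^j ,
\]
with $P=P^1$. Finite signed measures carry the total variation norm $\|\cdot\|$,
for which $P$ is a contraction, and $d$ is the associated distance. We identify a
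measure $\nu\ll m$ with its density, so that $L^1(m)$ is a closed subspace of the
space of measures. The \emph{support} of $h\in L^1(m)$ is $\supp h=\{h\neq0\}$,
defined up to an $m$-null set.

Let $\sigma$ be the shift on $\Omega$, and let
$F(\omega,x)=(\sigma\omega,f_{\omega_1}(x))$ be the skew-product. As
$\sigma\omega$ has law $\PP$ and is independent of $\omega_1$,
\begin{equation}\label{eq:push}
F_*(\PP\times\nu)=\PP\times\nu P\quad\text{for every finite measure $\nu$ on $X$.}
\end{equation}
A finite measure $\mu$ is \emph{stationary} if $\mu P=\mu$, that is, if $F$
preserves $\PP\times\mu$. A measurable set $\Gamma\subset\Omega\times X$ is
\emph{invariant} if $F^{-1}\Gamma=\Gamma$. A stationary probability $\mu$ is
\emph{ergodic} if $(\PP\times\mu)(\Gamma)\in\{0,1\}$ for all such $\Gamma$. For a
bounded Borel function $\psi:X\to\mathbb R$, set
\[
B(\mu,\psi)=\Big\{(\omega,x):\ \lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
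\psi(f^j_\omega(x))=\int\psi\,d\mu\Big\}.
\]
This set is invariant. If $\mu$ is ergodic, it has full $(\PP\times\mu)$-measure
by Birkhoff's theorem.

\begin{dfn}[\cite{BNNT}]
The random map $f$ satisfies {\tt(FPM)} if it has finitely many ergodic stationary
probabilities $\mu_1,\dots,\mu_r$ such that
\begin{enumerate}
\item[1)] $\mu_i\ll m$ for each $i$;
\item[2)] they are mutually singular, that is, their supports are disjoint up to
$m$-null sets;
\item[3)] $(\PP\times m)\big(B(\mu_1,\psi)\cup\dots\cup B(\mu_r,\psi)\big)=1$ for
each bounded Borel function $\psi$.
\end{enumerate}
\end{dfn}

In~\cite{BNNT}, condition 3) is written for the sections of these sets over
$\PP$-almost every $\omega$. By Fubini's theorem the two formulations agree. The
following is \cite[Theorem~A]{BNNT}, with the added last assertion.

\begin{mainthm}\label{thm:A}
Let $X$ be compact. Suppose that there is $n_0\geq1$ such that
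$P^{n_0}(x,\cdot)\ll m$ for all $x\in X$ and the map
$x\mapsto P^{n_0}(x,\cdot)\in L^1(m)$ is continuous. Then $f$ satisfies
{\tt(FPM)}. Moreover, 3) remains true when $m$ is replaced by any Borel
probability, in particular by any Dirac mass.
\end{mainthm}

\begin{rem}
The hypothesis implies Doeblin's condition. Hence Theorem~\ref{thm:A} can also be
derived from the classical theory of such chains, through the decomposition into
ergodic and cyclic classes \cite[Chapter~V]{Doob} or through the spectral theory
of quasi-compact operators~\cite{YK}. Our proof uses neither.

Its individual ingredients are known. Lemma~\ref{lem:inv} is the classical
description of the invariant events of a stationary chain;
cf.~\cite{Doob,Kifer,Ohno}. Harmonic functions are a standard means of passing
from Birkhoff's theorem to arbitrary starting points; see Asmussen and
Glynn~\cite{AG} for irreducible chains. Counting disjoint invariant pieces goes
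back to Doeblin and is also done in~\cite{BNNT}, and maximal disjoint systems of
invariant measures appear, for instance, in~\cite{Gerlach}. The simplification is
that a single maximal choice gives finitude, ergodicity and the covering property.
\end{rem}

\subsection{Markov operators}
Let $D(m)$ be the set of probability densities in $L^1(m)$. A \emph{Markov
operator} is a linear map $\cL$ of $L^1(m)$ with $\cL D(m)\subset D(m)$. It is a
positive contraction which preserves integrals. We denote by $\cL^*$ its adjoint
on $L^\infty(m)$, and we put $A_n=\frac1n\sum_{j=0}^{n-1}\cL^j$. The operator is
\emph{mean constrictive} if
\begin{itemize}
\item[{\tt(MC)}] there is a compact set $K\subset L^1(m)$ such that
$d(A_n\varphi,K)\to0$ for every $\varphi\in D(m)$.
\end{itemize}
It is \emph{uniformly constrictive} if
$\sup_{\varphi\in D(m)}d(\cL^n\varphi,K)\to0$ for some compact set $K$.

The \emph{annealed Perron--Frobenius operator} $\cL_f$ is the restriction of
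$\nu\mapsto\nu P$ to $L^1(m)$. Thus the two meanings of $A_n$ agree. The operator
is defined when $mP\ll m$, and this is understood in the next two statements. They
are Theorems~B and~C of~\cite{BNNT}.

\begin{mainthm}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, the operator $\cL_f^{n_0}$ is compact and
$\cL_f$ is uniformly constrictive.
\end{mainthm}

Let $B(\mu)$ be the set of $(\omega,x)$ for which
$\frac1n\sum_{j=0}^{n-1}\delta_{f^j_\omega(x)}\to\mu$ in the weak* topology.

\begin{mainthm}\label{thm:C}
A random map $f$ on a Polish probability space satisfies {\tt(FPM)} if and only if
$\cL_f$ is mean constrictive. In that case the measures in {\tt(FPM)} satisfy
\[
(\PP\times m)\big(B(\mu_1)\cup\dots\cup B(\mu_r)\big)=1 .
\]
Consequently, almost every $\omega$-section and almost every $x$-section of this
union has full measure.
\end{mainthm}

Now let $\cL$ be a Markov operator over an arbitrary probability space $(X,m)$.
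Call a measurable set $A$ \emph{absorbing} if $\cL^*1_A\geq1_A$. An invariant
density $h=\cL h\in D(m)$ is \emph{ergodic} if $\int_Ah\,dm\in\{0,1\}$ for every
absorbing set $A$.

\begin{mainthm}\label{thm:D}
Each of the following conditions on $\cL$ is equivalent to {\tt(MC)}.
\begin{itemize}
\item[{\tt(AMC2)}] There are $\delta>0$ and $0<\kappa<1$ such that
$\limsup_n\int_EA_n\varphi\,dm<\kappa$ whenever $\varphi\in D(m)$ and
$m(E)<\delta$.
\item[{\tt(FED)}] There are ergodic invariant densities $h_1,\dots,h_r$ with
disjoint supports, whose union $S$ satisfies $\cL^{*n}1_S\to1$ almost everywhere.
\item[{\tt(APM)}] There are ergodic invariant densities $h_1,\dots,h_r$ with
disjoint supports, and positive bounded linear functionals
$\lambda_1,\dots,\lambda_r$, such that $A_n\varphi\to\sum_i\lambda_i(\varphi)h_i$
in $L^1(m)$ for all $\varphi\in L^1(m)$.
\end{itemize}
\end{mainthm}

This is \cite[Theorem~D]{BNNT}, together with the weakest condition in its
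extended form \cite[Theorem~4.1]{BNNT}. The six other conditions listed there lie
between {\tt(MC)} and {\tt(AMC2)}, because weakly compact subsets of $L^1(m)$ are
uniformly integrable. For closely related earlier results, see Inoue and
Ishitani~\cite{II} and Emel'yanov and Wolff~\cite{EW}.

\subsection{A counterexample}
It is also asserted in~\cite{BNNT} (abstract and Remark~1.4) that {\tt(FPM)} holds
for every continuous random map of a compact space whose transition probabilities
are absolutely continuous. This supplement to Theorem~\ref{thm:A} is false.

\begin{prop}\label{prop:ex}
Let $X=\mathbb R/\mathbb Z$ with the Lebesgue measure $m$. There are a compact
metric probability space $(T,p)$ and a continuous map $f:T\times X\to X$ such that
$P(x,\cdot)\ll m$ for every $x\in X$, but $f$ does not satisfy {\tt(FPM)}.
\end{prop}

The example does not affect Theorems~\ref{thm:A}--\ref{thm:D} or Ara\'ujo's
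theorem. Nor does it affect the application to additive noise $f_t(x)=f_0(x)+t$ on
a compact Lie group, with $f_0$ continuous and $p$ absolutely continuous. There
Theorem~\ref{thm:A} applies with $n_0=1$, since translation is continuous in
$L^1$.

\subsection{Organization of the paper}
Section~\ref{s:A} contains the entire proof of Theorems~\ref{thm:A}
and~\ref{thm:B}, and of the implication {\tt(MC)} $\Rightarrow$ {\tt(FPM)}. The
later sections are not needed for these. Theorem~\ref{thm:C} is completed in
Section~\ref{s:C}, Theorem~\ref{thm:D} is proved in Section~\ref{s:D}, and the
example is built in Section~\ref{s:ex}. No result of~\cite{BNNT} is used.

\section{A largest singular family: proof of Theorems~\ref{thm:A}
and~\ref{thm:B}}\label{s:A}

\begin{lem}\label{lem:inv}
Let $\Gamma$ be an invariant set and put
$u(x)=\PP(\{\omega:(\omega,x)\in\Gamma\})$.
\begin{enumerate}
\item $(\PP\times\nu)(\Gamma)=\int u\,d(\nu P^j)$ for every probability $\nu$ and
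every $j\geq0$.
\item If $\mu$ is a stationary probability, then $1_\Gamma(\omega,x)=u(x)$ for
$(\PP\times\mu)$-almost every $(\omega,x)$, and the measure $u\mu$ is stationary.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from~\eqref{eq:push}. For (2), regard $u$ as a function on
$\Omega\times X$ and work in $L^1(\PP\times\mu)$. We have
$1_\Gamma(\omega,x)=1_\Gamma(\sigma^n\omega,f^n_\omega(x))$, and $\sigma^n\omega$
is independent of $(\omega_1,\dots,\omega_n,x)$. So $u\circ F^n$ is the conditional
expectation of $1_\Gamma$ given $(\omega_1,\dots,\omega_n,x)$. These variables
eventually generate the product $\sigma$-field, so $u\circ F^n\to1_\Gamma$ in
$L^1$ by martingale convergence. As $F$ preserves $\PP\times\mu$,
\[
\|u-1_\Gamma\|_{L^1}=\|(u-1_\Gamma)\circ F^n\|_{L^1}
=\|u\circ F^n-1_\Gamma\|_{L^1}\to0 .
\]
Hence $u=1_\Gamma$ almost everywhere. Thus $\PP\times u\mu$ is the restriction of
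$\PP\times\mu$ to $\Gamma$, and it is preserved by $F$.
\end{proof}

Let $\cS$ be the set of stationary probabilities that are absolutely continuous
with respect to $m$.

\begin{prop}\label{prop:main}
Suppose that a compact set $K\subset L^1(m)$ contains $\cS$ and that
$d(A_nm,K)\to0$. Then $f$ satisfies {\tt(FPM)}, and 3) also holds with $m$
replaced by any probability $\nu$ such that $d(A_n\nu,K)\to0$.
\end{prop}

\begin{proof}
\emph{Existence and finitude.}
If $\nu$ is a probability with $d(A_n\nu,K)\to0$, then a subsequence of $A_n\nu$
converges in norm to a probability in $K$. This limit belongs to $\cS$, because
$\|(A_n\nu)P-A_n\nu\|\leq2/n$. Taking $\nu=m$, we get $\cS\neq\emptyset$.

Mutually singular probabilities are at distance $2$, and $K$ is covered by
finitely many open balls of radius $1$. We can therefore choose mutually singular
$\mu_1,\dots,\mu_r\in\cS$ \emph{with $r$ as large as possible}.

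\emph{Ergodicity.}
Suppose that $0<(\PP\times\mu_i)(\Gamma)<1$ for an invariant set $\Gamma$. By
Lemma~\ref{lem:inv}(2), the associated function $u$ takes only the values $0$ and
$1$, $\mu_i$-almost everywhere. So $u\mu_i$ and $(1-u)\mu_i$ are nonzero,
stationary and mutually singular. Replacing $\mu_i$ by their normalizations gives
a larger family, which is impossible.

\emph{Basins.}
Fix $\psi$, let $\Gamma$ be the complement of $\bigcup_iB(\mu_i,\psi)$, and let
$u$ be the associated function. By Birkhoff's theorem, $u=0$ $\mu_i$-almost
everywhere for each $i$. For any $\mu\in\cS$, the measure $u\mu\ll m$ is therefore
singular to every $\mu_i$. It is stationary by Lemma~\ref{lem:inv}(2), so it must
be zero, since $r$ is maximal.

Now let $d(A_n\nu,K)\to0$, and take a subsequence $A_{n_k}\nu\to\mu\in\cS$. By
Lemma~\ref{lem:inv}(1),
\[
(\PP\times\nu)(\Gamma)=\int u\,d(A_{n_k}\nu)\longrightarrow\int u\,d\mu=0 .
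\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $K\subset L^1(m)$ be the closure of the convex set
\[
\{\nu P^{n_0}:\ \nu\text{ is a probability on }X\}.
\]
Given $\varepsilon>0$, use compactness and continuity to split $X$ into finitely
many Borel sets $X_l$, with points $x_l\in X_l$, such that
$\|P^{n_0}(x,\cdot)-P^{n_0}(x_l,\cdot)\|\leq\varepsilon$ for $x\in X_l$. Then
\[
\Big\|\nu P^{n_0}-\sum_l\nu(X_l)P^{n_0}(x_l,\cdot)\Big\|\leq\varepsilon
\]
for every probability $\nu$. So $K$ lies within $\varepsilon$ of the convex hull of
a finite set. Hence $K$ is totally bounded, and thus compact.

We have $\nu P^j\in K$ for every probability $\nu$ and every $j\geq n_0$. It
follows that $\cS\subset K$ and, by convexity, that $d(A_n\nu,K)\leq2n_0/n$.
Proposition~\ref{prop:main} now gives Theorem~\ref{thm:A}. Theorem~\ref{thm:B}
follows from the inclusion $\cL_f^jD(m)\subset K$ for $j\geq n_0$.
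\end{proof}

\begin{proof}[Proof that {\tt(MC)} implies {\tt(FPM)}]
Let $K$ be as in {\tt(MC)}. Each $\mu\in\cS$ satisfies $A_n\mu=\mu$, so it belongs
to $K$. Apply Proposition~\ref{prop:main}.
\end{proof}

\section{The converse: proof of Theorem~\ref{thm:C}}\label{s:C}

We use the familiar duality criterion for mean ergodicity, cf.~\cite{Sine}, in the
following form. It holds over any probability space.

\begin{lem}\label{lem:HB}
Let $h_1,\dots,h_r$ be invariant densities of a Markov operator $\cL$, and let $V$
be their linear span. Assume that, for $u\in L^\infty(m)$,
\begin{equation}\label{eq:sep}
\cL^*u=u\quad\text{and}\quad\int uh_i\,dm=0\ \text{ for all } i
\qquad\Longrightarrow\qquad u=0 .
\end{equation}
Then $A_n\varphi$ converges to an element of $V$ for every $\varphi\in L^1(m)$,
and $\cL$ is mean constrictive.
\end{lem}

\begin{proof}
Condition~\eqref{eq:sep} says that no nonzero functional annihilates the subspace
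$V+(I-\cL)L^1(m)$. By the Hahn--Banach theorem, this subspace is dense. On it
$A_n\varphi$ converges to an element of $V$, since $A_n$ fixes $V$ and
$A_n(I-\cL)=\frac1n(I-\cL^n)$. The same then holds on all of $L^1(m)$, because the
$A_n$ are contractions and $V$ is closed. Finally, {\tt(MC)} holds with the compact
set $K=V\cap D(m)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:C}]
Assume {\tt(FPM)} and let $h_i=d\mu_i/dm$. Let $u$ be a bounded Borel function
satisfying the hypotheses in~\eqref{eq:sep} for $\cL=\cL_f$. Then, for $m$-almost
every $x$,
\[
u(x)=A_n^*u(x)=\int\frac1n\sum_{j=0}^{n-1}u(f^j_\omega(x))\,d\PP(\omega).
\]
By 3) with $\psi=u$, the integrand tends to $0$ for $(\PP\times m)$-almost every
$(\omega,x)$. So $u=0$ almost everywhere, by dominated convergence. This
proves~\eqref{eq:sep}, and Lemma~\ref{lem:HB} gives {\tt(MC)}.

It remains to treat the sets $B(\mu_i)$. Weak* convergence of probabilities on a
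separable metric space can be tested on a fixed countable family of bounded
continuous functions \cite[Chapter~II, \S6]{Par}. Thus $B(\mu_i)$ is a countable
intersection of sets $B(\mu_i,\psi)$. It is therefore invariant and has full
$(\PP\times\mu_i)$-measure. Let $\Gamma$ be the complement of $\bigcup_iB(\mu_i)$,
with associated function $u$. Lemma~\ref{lem:inv}(1) for Dirac masses gives
$\cL_f^*u=u$, and $\int u\,d\mu_i=0$ for all $i$. By~\eqref{eq:sep},
$(\PP\times m)(\Gamma)=\int u\,dm=0$. The statement about sections follows from
Fubini's theorem.
\end{proof}

\section{General Markov operators: proof of Theorem~\ref{thm:D}}\label{s:D}

In this section, relations between sets or functions hold modulo $m$-null sets. If
$\varphi\geq0$ vanishes outside $A$, then
\begin{equation}\label{eq:abs}
\int_{X\setminus A}\cL\varphi\,dm=\int_A\varphi\,(1-\cL^*1_A)\,dm,
\end{equation}
and $1-\cL^*1_A\geq0$. Hence $\cL\varphi$ vanishes outside $A$ if $A$ is absorbing,
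and the converse holds when $\supp\varphi=A$. The next lemma takes the place of
Lemma~\ref{lem:inv}.

\begin{lem}\label{lem:abs}
Let $g\in L^1(m)$ with $\cL g=g\geq0$. Then $\supp g$ is absorbing, and $\cL$ fixes
$1_Ag$ and $1_{X\setminus A}g$ for every absorbing set $A$.
\end{lem}

\begin{proof}
The first assertion follows from~\eqref{eq:abs}. The function $\cL(1_Ag)$ vanishes
outside $A$ and is at most $g$, so $\cL(1_Ag)\leq1_Ag$. Both sides have the same
integral, so they are equal. Subtracting from $g$ gives the last assertion.
\end{proof}

Under {\tt(AMC2)} we replace compactness by Koml\'os's theorem~\cite{Komlos}:
\emph{every bounded sequence in $L^1(m)$ has a subsequence whose Ces\`aro means
converge almost everywhere to an integrable function.}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
{\tt(APM)} $\Rightarrow$ {\tt(MC)}. Take for $K$ the set of densities in the span
of $h_1,\dots,h_r$.

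\smallskip
{\tt(MC)} $\Rightarrow$ {\tt(AMC2)}. A compact set $K$ is uniformly integrable, so
there is $\delta>0$ such that $\int_E|g|\,dm\leq\frac12$ whenever $g\in K$ and
$m(E)<\delta$. Take $\kappa=\frac34$.

\smallskip
{\tt(AMC2)} $\Rightarrow$ {\tt(FED)}. An invariant density $h$ satisfies
$\int_{\supp h}A_nh\,dm=1$, so $m(\supp h)\geq\delta$. Choose invariant densities
$h_1,\dots,h_r$ with disjoint supports and with $r\geq0$ as large as possible. Let
$S$ be the union of their supports. By Lemma~\ref{lem:abs} and maximality, each
$h_i$ is ergodic, $S$ is absorbing, and every nonnegative fixed point of $\cL$
vanishes outside $S$.

The functions $\cL^{*n}1_{X\setminus S}$ decrease to some $w\geq0$, with
$\cL^*w=w$ and $w=0$ on $S$. It suffices to prove that $w=0$, which also forces
$r\geq1$. Fix $\varphi\in D(m)$. By Koml\'os's theorem, there are
$n_1<n_2<\cdots$ such that
\[
g_j=\frac1j\sum_{k=1}^jA_{n_k}\varphi\longrightarrow g\in L^1(m)
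\quad\text{almost everywhere.}
\]
In $L^1(m)$ we have $\cL g_j-g_j\to0$ and, by dominated convergence,
$\min\{g_j,g\}\to g$. Passing to the limit almost everywhere along a subsequence in
\[
\cL\min\{g_j,g\}\leq g_j+(\cL g_j-g_j),
\]
we get $\cL g\leq g$, and hence $\cL g=g$. So $g$ vanishes outside $S$, and $wg=0$.

By Egorov's theorem, $g_j\to g$ uniformly outside a set $E$ with $m(E)<\delta$.
Since $\cL^*w=w$,
\[
\int w\varphi\,dm=\int wg_j\,dm\leq\int_{X\setminus E}wg_j\,dm
+\|w\|_\infty\int_Eg_j\,dm .
\]
The first term on the right tends to $0$, and the upper limit of the second is at
most $\kappa\|w\|_\infty$. Taking the supremum over $\varphi\in D(m)$ gives
$\|w\|_\infty\leq\kappa\|w\|_\infty$. Thus $w=0$.

\smallskip
{\tt(FED)} $\Rightarrow$ {\tt(APM)}. We verify~\eqref{eq:sep}. Let $u$ satisfy its
hypotheses, and put $v=\max\{u,0\}$ and $S_i=\supp h_i$. Then $\cL^*v\geq v$ and
$\int(\cL^*v-v)h_i\,dm=0$, so $\cL^*v=v$ on $S_i$. For $A=S_i\cap\{v=0\}$ we obtain
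\[
\int v\,\cL(1_Ah_i)\,dm=\int_Ah_i\,\cL^*v\,dm=0
\qquad\text{and}\qquad\cL(1_Ah_i)\leq h_i .
\]
Hence $\cL(1_Ah_i)$ vanishes outside $A$, and $A$ is absorbing by~\eqref{eq:abs}.
By ergodicity, either $u\leq0$ on $S_i$ or $u>0$ on $S_i$. As $\int uh_i\,dm=0$, it
follows that $u=0$ on $S_i$, for each $i$. Therefore
\[
|u|=|\cL^{*n}u|\leq\|u\|_\infty\,\cL^{*n}1_{X\setminus S}\longrightarrow0,
\]
which proves~\eqref{eq:sep}. Lemma~\ref{lem:HB} now gives {\tt(APM)}, with
$\lambda_i(\varphi)=\lim_n\int_{S_i}A_n\varphi\,dm$.
\end{proof}

\section{The counterexample: proof of Proposition~\ref{prop:ex}}\label{s:ex}

Regard $(0,1)$ as a subset of $X=\mathbb R/\mathbb Z$. Let $T\subset(0,1)$ be a
Cantor set with $m(T)>0$, and let $p$ be the normalized restriction of $m$ to $T$.
We construct inductively open sets $U_n$, whose closures are pairwise disjoint and
contained in $(0,1)\setminus T$, compact sets $K_n\subset U_n$, and maps
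$q_n:T\to K_n$.

At step $n$, the set
$W=(0,1)\setminus(\overline{U_1}\cup\dots\cup\overline{U_{n-1}})$ is an open
neighborhood of $T$. Split $T$ into finitely many nonempty clopen pieces of
diameter less than $1/n$. As $T$ is nowhere dense, for each piece there is a
nondegenerate compact interval in $W\setminus T$ lying in the $1/n$-neighborhood of
that piece. Let $q_n$ map each piece into its interval by an affine map of positive
slope. Let $K_n$ be the union of these intervals, and let $U_n$ be an open
neighborhood of $K_n$ with closure in $W\setminus T$. Then $q_n$ is continuous,
$|q_n(t)-t|\leq2/n$ and $m(K_n)>0$.

Choose continuous functions $\chi_n:X\to[0,1]$, equal to $1$ on $K_n$ and to $0$
outside $U_n$, and define
\[
f_t(x)=t+\sum_{n\geq1}\chi_n(x)\,(q_n(t)-t)\in(0,1).
\]
At each point at most one term is nonzero, and the $n$-th term is bounded by $2/n$.
So the series converges uniformly and $f$ is continuous. For fixed $x$, the map
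$t\mapsto f_t(x)$ is a convex combination of the identity and one of the $q_n$. It
is thus affine with positive slope on each of finitely many pieces of $T$, and
hence $P(x,\cdot)\ll m$.

For $x\in K_n$ we have $f_t(x)=q_n(t)\in K_n$ for all $t$. The time average of
$\psi=\sum_n\frac1n1_{K_n}$ is therefore $1/n$ on $\Omega\times K_n$, a set of
positive $(\PP\times m)$-measure. Condition 3) allows only finitely many such
values, so {\tt(FPM)} fails. \qed

\begin{rem}
The assertion refuted here is derived in~\cite{BNNT} from Theorem~2.6 of that
paper. That theorem states that, on a compact space, Feller continuity and absolute
continuity imply the continuity of $x\mapsto P(x,A)$ for every Borel set $A$. In
our example, any points $x_n\in K_n$ accumulate at some $x\in T$, while
$P(x_n,T)=0$ and $P(x,T)=1$. The argument given there uses that a countable union
of sets with null boundaries has a null boundary, which need not hold.
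\end{rem}

\end{document}
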